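\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,esint}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\dv}{\mathrm{div}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[1]{\smallskip\textit{#1}.}
\allowdisplaybreaks

\begin{document}

\title[Sharp Leibniz rules for the fractional variation]{Sharp Leibniz rules for functions of bounded fractional variation}
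\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Leibniz rule for the distributional fractional variation holds for a pair of functions of bounded fractional variation as soon as its three terms converge absolutely. The Lebesgue points needed to write the rule exist automatically. This removes, for every $p$, the extra smoothness required in the rule of Comi and Stefani for $BV^{\alpha,p}$ functions. For $p<\frac1{1-\alpha}$ we determine all functions satisfying the rule against every element of $BV^{\alpha,p}$: they are the bounded functions whose fractional variation obeys a trace inequality. This characterization is false for every finite $p\ge\frac1{1-\alpha}$, in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The fractional framework}

Fix $\alpha\in(0,1)$. The \emph{fractional gradient} of a compactly supported Lipschitz function is
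\[
\nabla^\alpha f(x)=c_{n,\alpha}\int_{\R^n}\frac{(y-x)(f(y)-f(x))}{|y-x|^{n+\alpha+1}}\,dy,
\]
normalized so that $\nabla^\alpha=\nabla I_{1-\alpha}$, where $I_{1-\alpha}$ is the Riesz potential. Its negative adjoint is the \emph{fractional divergence} $\dv^\alpha$, see~\cite{SS,CS19}. Each $f\in L^p(\R^n)$, $p\in[1,+\infty]$, defines a distribution $D^\alpha f\colon\varphi\mapsto-\int f\,\dv^\alpha\varphi\,dx$. As in~\cite{CS19,CSS,CSsets}, we write $f\in BV^{\alpha,p}_\loc(\R^n)$ if $D^\alpha f$ is a Radon measure, $f\in BV^{\alpha,p}(\R^n)$ if this measure is finite, and $f\in S^{\alpha,p}(\R^n)$ if it has a density $\nabla^\alpha f\in L^p$. The space $BV^{\alpha,p}(\R^n)$ is complete for the norm
\[
\|f\|_{BV^{\alpha,p}}=\|f\|_{L^p}+|D^\alpha f|(\R^n).
\]

\subsection{The Leibniz rule and its known range}

We study the identity
\begin{equation}\label{eq:leibniz}
D^\alpha(fg)=g^\star D^\alpha f+f^\star D^\alpha g+\nabla^\alpha_\NL(f,g)\,\mathscr L^n.
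\end{equation}
Here $f^\star(x)$ is the limit of the averages of $f$ on $B_r(x)$ as $r\to0^+$, or $0$ if there is no finite limit, and
\[
\nabla^\alpha_\NL(f,g)(x)=c_{n,\alpha}\int_{\R^n}\frac{(y-x)(f(y)-f(x))(g(y)-g(x))}{|y-x|^{n+\alpha+1}}\,dy .
\]
The first two terms on the right of~\eqref{eq:leibniz} form its \emph{local part}. The third, the \emph{non-local part}, converges absolutely in $L^1$ precisely when
\[
\cN(f,g)=\int_{\R^n}\int_{\R^n}\frac{|f(x)-f(y)|\,|g(x)-g(y)|}{|x-y|^{n+\alpha}}\,dx\,dy<+\infty.
\]

Let $\frac1p+\frac1q=1$ and $f\in BV^{\alpha,p}(\R^n)$. Comi and Stefani~\cite[Theorem~1.1]{CS22} proved~\eqref{eq:leibniz} for bounded $g$ in the Besov space $B^\alpha_{q,1}(\R^n)$ if $p<\frac1{1-\alpha}$ or $p=+\infty$. For the other values of $p$ they need $g\in B^\beta_{q,1}(\R^n)$, with $\beta$ above an explicit threshold $\beta_{n,p,\alpha}\ge\alpha$. Their rule for fractional divergence-measure fields~\cite[Theorem~1.8]{CSdiv} has restrictions of the same kind. For $f,g\in BV^{\alpha,\infty}_\loc(\R^n)$ they obtained a conditional rule~\cite[Theorem~1.3]{CSsets}. Its coefficients are known to agree with $f^\star$ and $g^\star$ only where the averages converge, and the size of that set is left undetermined.

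\subsection{Treating the local part}

The method of~\cite{CS22} compares two Hausdorff dimensions: that of the sets charged by $D^\alpha f$, bounded from below in~\cite{CSS}, and that of the non-Lebesgue points of $g$. This comparison causes the extra smoothness. As noted in~\cite[Section~1.3]{CS22}, it also excludes functions $g$ which only have finite fractional variation.

We use neither dimensions nor capacities. Under the measure $|D^\alpha f|$, the dyadic averages of $g$ behave like a martingale plus a drift, and the total drift is controlled by $\cN(f,g)$. Thus convergence of the non-local part already produces the Lebesgue points needed in the local part.

\subsection{Treating the non-local part}

One may ask whether, conversely, the local part controls the non-local one. For $g\in BV^{\alpha,\infty}_\loc(\R^n)$, let $\Tr_p(g)\in[0,+\infty]$ be the least constant in the \emph{trace inequality}
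\begin{equation}\label{eq:trace}
\int_{\R^n}|f|\,d|D^\alpha g|\le\Tr_p(g)\,\|f\|_{BV^{\alpha,p}}
\quad\text{for all continuous } f\in BV^{\alpha,p}(\R^n).
\end{equation}
This inequality is necessary if~\eqref{eq:leibniz} is to hold for all $f$. The theory of Sobolev multipliers of Maz'ya and Shaposhnikova~\cite{MS} suggests that it might also be sufficient. The difficulty is that $f$ is recovered from $D^\alpha f$ through an odd kernel. Hence the left side of~\eqref{eq:trace} benefits from cancellations between scales, while $\cN(f,g)$ does not.

\subsection{Main results}

Our first theorem is symmetric in $f$ and $g$, and assumes only that the terms in~\eqref{eq:leibniz} converge absolutely.

\begin{theorem}[Leibniz rule for two functions of bounded fractional variation]\label{t:pair}
Let $p,q\in[1,+\infty]$ satisfy $\frac1p+\frac1q\le1$. Let $f\in BV^{\alpha,p}_\loc(\R^n)$ and $g\in BV^{\alpha,q}_\loc(\R^n)$ satisfy $\cN(f,g)<+\infty$. Then $|D^\alpha f|$-a.e.\ point is a Lebesgue point of $g$, and $|D^\alpha g|$-a.e.\ point is a Lebesgue point of $f$.

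If $g^\star\in L^1(|D^\alpha f|)$ and $f^\star\in L^1(|D^\alpha g|)$, then $D^\alpha(fg)$ is a finite measure and~\eqref{eq:leibniz} holds. If also $fg\in L^1(\R^n)$, then
\begin{equation}\label{eq:GG}
D^\alpha(fg)(\R^n)=\int_{\R^n}\nabla^\alpha_\NL(f,g)\,dx=0,
\qquad
\int_{\R^n}f^\star\,dD^\alpha g=-\int_{\R^n}g^\star\,dD^\alpha f .
\end{equation}
\end{theorem}

For conjugate exponents, $\cN(f,g)\le2\|f\|_{L^p}[g]_{B^\alpha_{q,1}}$ and $B^\alpha_{q,1}\subset S^{\alpha,q}$, see~\cite[Lemmas~2.1 and~2.6]{CS22}. So Theorem~\ref{t:pair} contains \cite[Theorem~1.1]{CS22}, with $\beta=\alpha$ for all $p\in[1,+\infty]$. It also shows that the elements of $BV^{\alpha,\infty}(\R^n)$ with finite $W^{\alpha/2,2}$ seminorm form an algebra in which~\eqref{eq:leibniz} holds. For finite $p$, Besov regularity can be dropped altogether.

\begin{corollary}[Leibniz rule for $BV^{\alpha,p}$ with $S^{\alpha,q}$]\label{c:bessel}
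Let $p\in[1,+\infty)$ and $\frac1p+\frac1q=1$. If $f\in BV^{\alpha,p}(\R^n)$ and $g\in L^\infty(\R^n)\cap S^{\alpha,q}(\R^n)$, then $\cN(f,g)<+\infty$, $fg\in BV^{\alpha,r}(\R^n)$ for all $r\in[1,p]$, and~\eqref{eq:leibniz} and~\eqref{eq:GG} hold.
\end{corollary}

Our second theorem gives the exact class of admissible $g$ when $p<\frac1{1-\alpha}$.

\begin{theorem}[The trace inequality is necessary and sufficient]\label{t:trace}
Let $p\in\big[1,\frac1{1-\alpha}\big)$ and $g\in BV^{\alpha,\infty}_\loc(\R^n)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Tr_p(g)<+\infty$.
\item[(ii)] For every $f\in BV^{\alpha,p}(\R^n)$ we have $\cN(f,g)<+\infty$, $f^\star\in L^1(|D^\alpha g|)$, $fg\in BV^{\alpha,p}(\R^n)$, and~\eqref{eq:leibniz} holds.
\end{enumerate}
In this case
\begin{equation}\label{eq:main-est}
\cN(f,g)+\|fg\|_{BV^{\alpha,p}}\le C_{n,\alpha,p}\big(\|g\|_{L^\infty}+\Tr_p(g)\big)\|f\|_{BV^{\alpha,p}}.
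\end{equation}
\end{theorem}

The standing assumption on $g$ is no restriction. Formula~\eqref{eq:leibniz} requires $D^\alpha g$ to be a measure. Moreover, if $g$ multiplies $BV^{\alpha,p}(\R^n)$ into itself, the Closed Graph Theorem gives $\|g^kf\|_{L^p}\le C^k\|f\|_{BV^{\alpha,p}}$ for all $k$, so $g$ is bounded. Note that~(i) does not ask $D^\alpha g$ to be absolutely continuous.

Our third theorem shows that the threshold for $p$ is optimal.

\begin{theorem}[Sharpness of the range]\label{t:sharp}
Let $n\ge1$ and $p\in\big[\frac1{1-\alpha},+\infty\big)$. There exist $g\in BV^{\alpha,\infty}_\loc(\R^n)$ with $\Tr_p(g)<+\infty$ and $f\in BV^{\alpha,p}(\R^n)$ such that $fg\notin BV^{\alpha,p}(\R^n)$.
\end{theorem}

Two questions are not settled here. For $p\ge\frac1{1-\alpha}$ we have no criterion for~(ii) as simple as~(i). We also do not prove that a pointwise multiplier of $BV^{\alpha,p}(\R^n)$ must satisfy~\eqref{eq:trace}.

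Several of our tools are borrowed. Averaging over translated dyadic grids goes back to Garnett and Jones~\cite{GJ}. Telescoping the growth of an $L^1$ norm along a martingale or a smoothing flow is an idea from Ayoush, Stolyarov and Wojciechowski~\cite{ASW} and Stolyarov~\cite{Sto}. The splitting in Section~\ref{s:trace} is in the spirit of Hedberg~\cite{Hed} and of Cohen, Dahmen, Daubechies and DeVore~\cite{CDDD}. The cancellation behind Theorem~\ref{t:sharp} is familiar from the study of signed Riesz kernels, see~\cite{MPV}.

\subsection{Organization of the paper}

Section~\ref{s:prel} collects notation and elementary facts. Theorem~\ref{t:pair} is proved in Section~\ref{s:pair}. In Section~\ref{s:NL} we estimate $\cN(f,g)$ and deduce Corollary~\ref{c:bessel} for $p>1$. Section~\ref{s:trace} contains the proof of Theorem~\ref{t:trace}, which also gives Corollary~\ref{c:bessel} for $p=1$. Theorem~\ref{t:sharp} is proved in Section~\ref{s:sharp}.

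\section{Preliminaries}\label{s:prel}

\subsection{General notation}

Throughout,
\[
s=1-\alpha,\qquad\Lambda^s=(-\Delta)^{s/2},\qquad\text{so that }\nabla^\alpha\Lambda^s=\nabla .
\]
The constants implied by $\lesssim$ depend only on $n$, $\alpha$ and $p$. We write $\|\cdot\|_t$ for the $L^t$ norm, $\|\mu\|=|\mu|(\R^n)$, $F_B$ for the average of $F$ on $B$, and $\cM$ for the Hardy--Littlewood maximal operator. For $\beta\in(0,1)$ we set
\[
\cD^\beta F(x)=\int_{\R^n}\frac{|F(x+h)-F(x)|}{|h|^{n+\beta}}\,dh,\qquad [F]_{W^{\beta,1}}=\|\cD^\beta F\|_1 .
\]
If $\frac1p+\frac1q+\frac1t=1$ and $\varphi\in C^\infty_c(\R^n)$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\iint\frac{|f(x)-f(y)|\,|g(x)|\,|\varphi(x)-\varphi(y)|}{|x-y|^{n+\alpha}}\,dx\,dy
\le2\|f\|_p\|g\|_q\int\frac{\|\varphi(\cdot+h)-\varphi\|_t}{|h|^{n+\alpha}}\,dh,
\end{equation}
and the last integral is finite.

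\subsection{Mean oscillations}

We let
\[
\osc_BF=\fint_B\fint_B|F(x)-F(y)|\,dx\,dy,\qquad\osc_F(x,r)=\osc_{B_r(x)}F .
\]
Then $\fint_B|F-F_B|\le\osc_BF\le2\fint_B|F-c|$ for all $c\in\R$. Composition with a $1$-Lipschitz function does not increase $\osc_B$. If $B\subset B'$ have comparable measures, then $\osc_BF\lesssim\osc_{B'}F$. Telescoping the averages on concentric balls gives, for $\beta>0$,
\begin{equation}\label{eq:tail}
\int_{\R^n}\frac{|F(z+ry)-F_{B_r(z)}|}{(1+|y|)^{n+\beta}}\,dy\le C_{n,\beta}\sum_{m\ge0}2^{-m\beta}\osc_F(z,2^mr).
\end{equation}
For $r\le R$ we have $\osc_F(x,R)\lesssim\fint_{B_R(x)}\osc_F(y,2R)\,dy$ and $\fint_{B_R(y)}\osc_G(x,r)\,dx\lesssim\osc_G(y,2R)$. By Fubini's Theorem,
\begin{equation}\label{eq:twoscale}
\int\osc_F(x,R)\osc_G(x,r)\,dx\lesssim\int\osc_F(x,2R)\osc_G(x,2R)\,dx .
\end{equation}

\begin{lemma}[Product of oscillations]\label{l:prod}
If $F,G\in L^1_\loc(\R^n)$, then
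\[
\sum_{k\in\Z}2^{k\alpha}\int\osc_F(x,2^{-k})\osc_G(x,2^{-k})\,dx\lesssim\cN(F,G).
\]
\end{lemma}

\begin{proof}
By Fubini's Theorem, it suffices to prove that, for every ball $B$,
\[
\osc_BF\,\osc_BG\le8\fint_B\fint_B|F(x)-F(y)|\,|G(x)-G(y)|\,dx\,dy.
\]
By the layer-cake formula we may assume that $F$ and $G$ take values in $\{0,1\}$. Let $\delta_{ij}$ be the proportion of $B$ on which $(F,G)=(i,j)$. Replacing $F$ by $1-F$ or $G$ by $1-G$, we may assume $\delta_{00}\ge\frac14$. The left side is at most
\[
4(\delta_{11}+\delta_{10})(\delta_{11}+\delta_{01})\le4(\delta_{11}+\delta_{10}\delta_{01}),
\]
and the right side equals $16(\delta_{00}\delta_{11}+\delta_{10}\delta_{01})$.
\end{proof}

\subsection{Recovering a function from its variation}

For a suitable $c\ne0$, the field $\Phi(x)=c\,x|x|^{\alpha-n-1}$ satisfies $\dv^\alpha\Phi=\delta_0$, see~\cite{SS,CS19}. Convolutions of two vector-valued objects are taken with the scalar product. Fix a radial $\zeta\in C^\infty_c(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$. For $j\in\Z$, set
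\[
\Phi_j=\zeta(2^j\cdot)\,\Phi,\qquad\kappa_j=\Phi_j-\Phi_{j+1},\qquad\Pi_j=\dv^\alpha(\Phi-\Phi_j)=2^{jn}\Pi_0(2^j\cdot).
\]
The function $\Pi_0$ is smooth and equals $-\dv^\alpha\Phi_0$ away from the origin. Hence $|\Pi_0|+|\nabla\Pi_0|\lesssim(1+|x|)^{-n-\alpha}$. For $f\in BV^{\alpha,p}_\loc(\R^n)$ we have
\begin{equation}\label{eq:rep}
f=\Pi_j*f+\Phi_j*D^\alpha f,\qquad\kappa_j*D^\alpha f=(\Pi_{j+1}-\Pi_j)*f,
\end{equation}
and $\|\nabla\Pi_j*f\|_\infty\to0$ as $j\to-\infty$. If $p<+\infty$ and $D^\alpha f$ is finite, letting $j\to-\infty$ gives $f=\Phi*D^\alpha f$ a.e.

\section{The Leibniz rule for two functions of bounded fractional variation}\label{s:pair}

In this section $f\in BV^{\alpha,p}_\loc(\R^n)$ and $\mu=D^\alpha f$. Let $\tau_k(y)=2^{kn}\prod_{i=1}^n(1-2^k|y_i|)_+$. Theorem~\ref{t:pair} rests on the following result, in which $g$ need not have a fractional variation.

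\begin{proposition}[Lebesgue points and pairing]\label{p:leb}
Let $g\in L^q(\R^n)$, with $\frac1p+\frac1q\le1$ and $\cN(f,g)<+\infty$. Then $|\mu|$-a.e.\ point is a Lebesgue point of $g$. If $g^\star\in L^1_\loc(|\mu|)$, then $g\,(\tau_k*\mu)\to g^\star\mu$ in distributions as $k\to+\infty$.
\end{proposition}

\subsection{A dyadic estimate}

Let $\omega$ be uniformly distributed in $[0,1)^n$. For $k\ge0$, let $\mathscr D_k$ be the family of cubes $\omega+2^{-k}(j+[0,1)^n)$, $j\in\Z^n$. The letter $P$ runs over the $2^n$ children of a cube $Q$. We set
\[
\Delta(Q)=\sum_P|\mu(P)-2^{-n}\mu(Q)|,\qquad e_k(F)=\E_\omega\sum_{Q\in\mathscr D_k}\Delta(Q)\osc_QF .
\]

\begin{lemma}[Total drift]\label{l:drift}
If $F\in L^1_\loc(\R^n)$, then $\sum_{k\ge0}e_k(F)\lesssim\cN(f,F)$.
\end{lemma}

\begin{proof}
Let $\ell=2^{-k}$ and $Q_x=x+[0,\ell)^n$, so that $e_k(F)=\ell^{-n}\int\Delta(Q_x)\osc_{Q_x}F\,dx$. For a child $P$ of $[0,1)^n$, put $\Gamma_P=\nabla^\alpha(\chi_P-2^{-n}\chi_{[0,1)^n})$. This function is integrable with zero integral. It is $O(|y|^{-n-1-\alpha})$ at infinity, since $\chi_P-2^{-n}\chi_{[0,1)^n}$ has zero mean. As $D^\alpha$ commutes with convolutions, for a.e.\ $x$ and all $c\in\R$ we have
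\[
\Delta(Q_x)=\ell^{n-\alpha}\sum_P\bigg|\int\big(f(x+\ell y)-c\big)\Gamma_P(y)\,dy\bigg|.
\]
Average over $x\in B_\ell(z)$ with $c=f_{B_\ell(z)}$. The averaged kernels are bounded by $C(1+|y|)^{-n-1-\alpha}$, so~\eqref{eq:tail} gives
\[
\fint_{B_\ell(z)}\Delta(Q_x)\,dx\lesssim\ell^{n-\alpha}\sum_{m\ge0}2^{-m(1+\alpha)}\osc_f(z,2^m\ell).
\]
Let $b\ge1+\sqrt n$ be a fixed power of $2$. Then $\osc_{Q_x}F\lesssim\osc_F(z,b\ell)$ for $z\in B_\ell(x)$. By Fubini's Theorem and~\eqref{eq:twoscale},
\[
e_k(F)\lesssim\sum_{m\ge0}2^{-m}(2^m\ell)^{-\alpha}\int\osc_f(z,2^{m+1}b\ell)\osc_F(z,2^{m+1}b\ell)\,dz .
\]
Sum over $k$ and apply Lemma~\ref{l:prod}.
\end{proof}

\subsection{Lebesgue points and the pairing}

We use the theorem of Robbins and Siegmund~\cite{RS}. Let $Y_k,\beta_k,\xi_k$ be non-negative adapted variables with $\E[Y_{k+1}|\mathcal F_k]\le(1+\beta_k)Y_k+\xi_k$. Then $Y_k$ has a finite limit almost surely on the event $\sum_k(\beta_k+\xi_k)<+\infty$.

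\begin{proof}[Proof of Proposition~\ref{p:leb}]
Let $Q_k=Q_k(x)$ be the cube of $\mathscr D_k$ containing $x$.

\step{Step 1: dyadic Lebesgue points}
By Lemma~\ref{l:drift}, $\sum_Q\Delta(Q)\osc_Qg<+\infty$ for a.e.\ $\omega$. Fix such an $\omega$. We claim that for $|\mu|$-a.e.\ $x$ there is $c_0\in\R$ with $\fint_{Q_k}|g-c_0|\to0$.

We work in a cube $Q_0\in\mathscr D_0$ with $|\mu|(Q_0)>0$, with the dyadic filtration and the probability $|\mu|/|\mu|(Q_0)$. The numbers $d(Q)=\sum_P|\mu(P)|-|\mu(Q)|$ are non-negative, and by telescoping $\sum_{Q\subset Q_0}d(Q)\le|\mu|(Q_0)$. Hence, almost surely,
\begin{equation}\label{eq:as}
\sum_k\frac{d(Q_k)+\Delta(Q_k)\osc_{Q_k}g}{|\mu|(Q_k)}<+\infty,
\qquad\frac{|\mu(Q_k)|}{|\mu|(Q_k)}\to1 .
\end{equation}
Indeed, the series has finite expectation, and the limit follows from martingale convergence applied to $d\mu/d|\mu|$.

Let $c\in\mathbb Q$, $H=|g-c|$ and $Y_k=H_{Q_k}|\mu(Q_k)|/|\mu|(Q_k)$. Since $\sum_P(H_P-H_Q)=0$,
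\begin{align*}
\sum_PH_P|\mu(P)|&=H_Q\sum_P|\mu(P)|+\sum_P(H_P-H_Q)\big(|\mu(P)|-2^{-n}|\mu(Q)|\big)\\
&\le H_Q|\mu(Q)|+H_Q\,d(Q)+2^n\Delta(Q)\osc_Qg .
\end{align*}
Therefore
\[
\E[Y_{k+1}|\mathcal F_k]\le Y_k+H_{Q_k}\frac{d(Q_k)}{|\mu|(Q_k)}+2^n\frac{\Delta(Q_k)\osc_{Q_k}g}{|\mu|(Q_k)} .
\]
We have $H_{Q_k}\le2Y_k$ whenever $|\mu(Q_k)|\ge\frac12|\mu|(Q_k)$, which almost surely fails for finitely many $k$ only. When it fails, we include the middle term in $\xi_k$. By~\eqref{eq:as} and the Robbins--Siegmund Theorem, almost surely $\fint_{Q_k}|g-c|$ has a finite limit for all rational $c$, hence for all real $c$.

Consider a point where this and~\eqref{eq:as} hold. If $\liminf_k\osc_{Q_k}g=0$, then $\fint_{Q_k}|g-c_0|\to0$ along a subsequence for some $c_0\in\R$, and so along the whole sequence. Otherwise~\eqref{eq:as} gives $\sum_k\Delta(Q_k)/|\mu(Q_k)|<+\infty$, the sum being taken over large $k$. Since
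\[
\frac{|\mu(Q_{k+1})|}{|Q_{k+1}|}\le\frac{|\mu(Q_k)|}{|Q_k|}\bigg(1+2^n\frac{\Delta(Q_k)}{|\mu(Q_k)|}\bigg),
\]
the ratios $|\mu|(Q_k)/|Q_k|$ are bounded. On the set where they are bounded, $|\mu|$ is absolutely continuous. By Lebesgue's Differentiation Theorem, the second alternative occurs only on a $|\mu|$-null set.

\step{Step 2: Lebesgue points}
By Fubini's Theorem, for $|\mu|$-a.e.\ $x$ the claim of Step~1 holds for a.e.\ $\omega$. Fix such an $x$. For each $k$, the inclusion $B_{2^{-k-2}}(x)\subset Q_k(x)$ has probability $2^{-n}$. By Egorov's Theorem, $\osc_{Q_k}g\to0$ uniformly on a set of $\omega$ of probability larger than $1-2^{-n}$. It follows that $\osc_g(x,r)\to0$ as $r\to0^+$. For one fixed admissible $\omega$, the averages of $g$ on $Q_k\subset B_{\sqrt n2^{-k}}(x)$ converge. Hence $x$ is a Lebesgue point.

\step{Step 3: the pairing}
Let $\varphi\in C^\infty_c(\R^n)$ and $F=\varphi g$. By~\eqref{eq:holder}, $\cN(f,F)<+\infty$. Let $F^L$ be the truncation of $F$ at the levels $\pm L$. Two points $x,y$ lie in the same cube of $\mathscr D_k$ with probability $2^{-kn}\tau_k(x-y)$. Thus
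\[
A_k^L:=\int F^L\,(\tau_k*\mu)\,dx=\E_\omega\sum_{Q\in\mathscr D_k}(F^L)_Q\,\mu(Q).
\]
For any $H\in L^1(Q)$ we have $\sum_PH_P\mu(P)-H_Q\mu(Q)=\sum_P(H_P-H_Q)(\mu(P)-2^{-n}\mu(Q))$. Therefore $|A^L_{k+1}-A^L_k|\le2^ne_k(F)$. By Step~2 and dominated convergence,
\[
A^L_k=\int\tau_k*F^L\,d\mu\to\int(\varphi g^\star)^L\,d\mu\qquad\text{as }k\to+\infty.
\]
Hence $|A_k^L-\int(\varphi g^\star)^L\,d\mu|\le2^n\sum_{j\ge k}e_j(F)$. Let first $L\to+\infty$ and then $k\to+\infty$, and use Lemma~\ref{l:drift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pair}]
The first assertion follows from Proposition~\ref{p:leb}, applied to $(f,g)$ and to $(g,f)$. Let $K_k=\nabla^\alpha\tau_k$. This kernel is odd, bounded and integrable. Moreover $|K_k(h)|\lesssim|h|^{-n-\alpha}$, and $K_k(-h)\to c_{n,\alpha}h|h|^{-n-\alpha-1}$ for $h\ne0$. For $F\in L^t(\R^n)$, $t\in[1,+\infty]$, we have
\[
\tau_k*D^\alpha F=\int K_k(-h)\big(F(\cdot+h)-F\big)\,dh.
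\]
Consequently
\[
\tau_k*D^\alpha(fg)=g\,(\tau_k*D^\alpha f)+f\,(\tau_k*D^\alpha g)+\int K_k(-h)\big(f(\cdot+h)-f\big)\big(g(\cdot+h)-g\big)\,dh .
\]
The last term tends to $\nabla^\alpha_\NL(f,g)$ in $L^1$ by dominated convergence. Proposition~\ref{p:leb} then gives~\eqref{eq:leibniz}.

The integral of $\nabla^\alpha_\NL(f,g)$ vanishes by antisymmetry. If $fg\in L^1(\R^n)$, then $fg\in BV^{\alpha,1}(\R^n)$, so $D^\alpha(fg)(\R^n)=0$ by~\cite[Lemma~2.5]{CS22}. This proves~\eqref{eq:GG}.
\end{proof}

\section{Estimates for the non-local part}\label{s:NL}

Fix a radial probability density $\eta\in C^\infty_c(B_1)$. For $k\in\Z$ set $\eta_k=2^{kn}\eta(2^k\cdot)$, and let $\varrho_k=\eta_k*\eta_{k+1}*\cdots$ be the infinite convolution. It is a smooth probability density supported in $B_{2^{1-k}}$, and $\varrho_k=2^{kn}\varrho_0(2^k\cdot)$. For a finite measure $\mu$ we write $\mu_k=\varrho_k*\mu$, so that $\mu_k=\eta_k*\mu_{k+1}$.

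\begin{proposition}[Two bounds for $\cN$]\label{p:key}
Let $f\in BV^{\alpha,p}(\R^n)$, $g\in BV^{\alpha,\infty}_\loc(\R^n)$, $\mu=D^\alpha f$ and $\nu=D^\alpha g$. Then
\begin{align}
\cN(f,g)&\lesssim\sum_{k\in\Z}\int\osc_g(x,2^{3-k})\,|\mu_k(x)|\,dx+\|g\|_\infty\|\mu\|,\label{eq:keyA}\\
\cN(f,g)&\lesssim\sum_{k\in\Z}2^{k(n-\alpha)}\int|\nu|(B_{2^{3-k}}(x))\,|\mu_k(x)|\,dx+\|g\|_\infty\|\mu\|.\label{eq:keyB}
\end{align}
\end{proposition}

It is essential that $|\varrho_k*\mu|$ appears here, and not $\varrho_k*|\mu|$. The next lemma makes this possible.

\begin{lemma}[Shift of scales]\label{l:shift}
Let $\theta_k\colon\R^n\to[0,L]$ be Borel functions, and let $\hat\theta_k(x)$ be the supremum of $\theta_k$ on $B_{2^{1-k}}(x)$. For every integer $m\ge0$,
\[
\sum_{k\in\Z}\int\theta_k|\mu_{k+m}|\,dx\le\sum_{k\in\Z}\int\hat\theta_k|\mu_k|\,dx+mL\|\mu\| .
\]
\end{lemma}

\begin{proof}
Assume $m\ge1$. The probability density $\pi=\eta_k*\dots*\eta_{k+m-1}$ is even and supported in $B_{2^{1-k}}$, so $\theta_k\le\pi*\hat\theta_k$. Since $\mu_k=\pi*\mu_{k+m}$, the function $\pi*|\mu_{k+m}|-|\mu_k|$ is non-negative. Its integral is $\|\mu_{k+m}\|_1-\|\mu_k\|_1$. Hence
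\[
\int\theta_k|\mu_{k+m}|\,dx\le\int\hat\theta_k|\mu_k|\,dx+L\big(\|\mu_{k+m}\|_1-\|\mu_k\|_1\big).
\]
The sequence $\|\mu_k\|_1$ is non-decreasing and bounded by $\|\mu\|$, so the last terms add up to at most $mL\|\mu\|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}]
We divide the proof into three steps.

\step{Step 1: one bump}
Let $a$ be supported in $B_{2^{1-j}}(z)$, with $|a|+2^{-j}|\nabla a|\le2^{j(n-\alpha)}$. We claim that
\begin{equation}\label{eq:bump}
\cN(a,g)\lesssim\sum_{l\ge0}2^{-l\alpha}\osc_g(z,2^{l+2-j}).
\end{equation}
By scaling, take $j=0$ and $z=0$. Use $|g(x)-g(y)|\le|g(x)-g_{B_4}|+|g(y)-g_{B_4}|$. For $x,y\in B_4$ we have $|a(x)-a(y)|\le|x-y|$, so these pairs contribute $\lesssim\osc_g(0,4)$. In every other contributing pair, one point is in $B_2$ and the other is outside $B_4$. These pairs are controlled by~\eqref{eq:tail}.

\step{Step 2: proof of~\eqref{eq:keyA}}
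By~\eqref{eq:rep}, for a.e.\ $x,y$,
\[
|f(x)-f(y)|\le\sum_{j\in\Z}|\kappa_j*\mu(x)-\kappa_j*\mu(y)|.
\]
Moreover,
\[
\kappa_j*\mu=\kappa_j*\mu_j+\sum_{i\ge1}(\kappa_j-\kappa_j*\eta_{j+i-1})*\mu_{j+i}.
\]
For $i\ge0$, each component of the kernel acting on $\mu_{j+i}$ is $C2^{-i}$ times a bump as in Step~1, with $z=0$. By Minkowski's inequality and~\eqref{eq:bump},
\begin{equation}\label{eq:shifted}
\begin{split}
\cN(f,g)&\lesssim\sum_{j\in\Z}\sum_{i,l\ge0}2^{-i-l\alpha}\int\osc_g(z,2^{l+2-j})|\mu_{j+i}(z)|\,dz\\
&\lesssim\sum_{m\ge0}2^{-m\alpha}\sum_{k\in\Z}\int\osc_g(z,2^{2-k})|\mu_{k+m}(z)|\,dz,
\end{split}
\end{equation}
where $k=j-l$ and $m=i+l$. Lemma~\ref{l:shift} with $\theta_k=\osc_g(\cdot,2^{2-k})\le2\|g\|_\infty$ gives~\eqref{eq:keyA}.

\step{Step 3: proof of~\eqref{eq:keyB}}
Now put
\[
\theta_k(x)=\min\big\{\|g\|_\infty,\ 2^{k(n-\alpha)}|\nu|(B_{5\cdot2^{-k}}(x))\big\}.
\]
By~\eqref{eq:rep}, $g=\Phi_k*\nu+\Pi_k*g$ and $\nabla\Pi_k*g=\sum_{j<k}\nabla(\kappa_j*\nu)$. Each of $\Phi_k*\nu$ and $\kappa_j*\nu$ can be estimated directly in terms of $|\nu|$, or through~\eqref{eq:rep} in terms of $\|g\|_\infty$. For $B=B_{2^{2-k}}(x)$ and $j<k$ this gives
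\[
\fint_B|\Phi_k*\nu|\lesssim\theta_k(x),\qquad\sup_B|\nabla(\kappa_j*\nu)|\lesssim2^j\theta_j(x).
\]
Thus $\osc_g(x,2^{2-k})\lesssim\sum_{l\ge0}2^{-l}\theta_{k-l}(x)$. Inserting this in~\eqref{eq:shifted}, we get
\[
\cN(f,g)\lesssim\sum_{m\ge0}2^{-m\alpha}\sum_{k\in\Z}\int\theta_k|\mu_{k+m}|\,dx,
\]
and Lemma~\ref{l:shift} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:bessel} for $p>1$]
The space $S^{\alpha,q}(\R^n)$ is the Bessel potential space~\cite{BCCS}. Strichartz's theorem~\cite{Str} states that, for $g$ in this space and $1<q<+\infty$, the function
\[
x\mapsto\bigg(\int_0^\infty\Big(r^{-\alpha}\fint_{B_r(x)}|g(y)-g(x)|\,dy\Big)^2\frac{dr}r\bigg)^{1/2}
\]
is in $L^q$. Hence $\big(\sum_k2^{2k\alpha}\osc_g(\cdot,2^{3-k})^2\big)^{1/2}\in L^q$.

Next, $2^{-k\alpha}\mu_k=2^{kn}\Psi(2^k\cdot)*f$ with $\Psi=\nabla^\alpha\varrho_0$. This kernel has zero mean, and $|\Psi|+(1+|x|)|\nabla\Psi|\lesssim(1+|x|)^{-n-\alpha}$. By the Littlewood--Paley inequality, $\big(\sum_k|2^{-k\alpha}\mu_k|^2\big)^{1/2}\in L^p$.

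So $\cN(f,g)<+\infty$ by~\eqref{eq:keyA} and H\"older's inequality. Since $g^\star$ is bounded, $f\nabla^\alpha g\in L^1$ and $fg\in L^1\cap L^p$, Theorem~\ref{t:pair} applies.
\end{proof}

\section{The Leibniz rule under the trace inequality}\label{s:trace}

In this section $1\le p<\frac1s$, and $r\in[1,+\infty)$ is defined by
\[
\frac1p=s+\frac\alpha r .
\]
We reduce to functions $\Lambda^sw$, with $w\in L^r$ of bounded variation in the classical sense. We then test the trace inequality on the level sets of $w$.

\subsection{A splitting of \texorpdfstring{$BV^{\alpha,p}$}{BV} functions}

\begin{lemma}[Splitting]\label{l:split}
If $\|f\|_{BV^{\alpha,p}}\le1$, then $f=f_1+f_2$, with $f_1,f_2\in BV^{\alpha,p}(\R^n)$ and $D^\alpha f_2=Dw$ for some $w\in L^r(\R^n)$, in such a way that
\[
[f_1]_{W^{\alpha,1}}+\|w\|_r+\|Dw\|\lesssim1 .
\]
\end{lemma}

\begin{proof}
Since $\|D^\alpha f_1\|\lesssim[f_1]_{W^{\alpha,1}}$, the bound on $\|Dw\|$ follows from the bound on $f_1$.

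If $p=1$, then $r=1$. We take $f_1=\eta*f$ and $w=(I_s-I_s*\eta)*f$, where the last kernel is integrable.

Let $p>1$, so that $0<p/r<1$. Take a Littlewood--Paley family $\psi_j=2^{jn}\psi(2^j\cdot)$, with $\hat\psi$ smooth, real, radial and supported in an annulus, and with $\sum_j\hat\psi_j^2=1$ off the origin. Put $t_j=2^{j\alpha/(p-1)}$. Write $\psi_j*f=A_j+B_j$, where $A_j$ is the restriction of $\psi_j*f$ to $\{|\psi_j*f|>t_j\}$. The series $f_1=\sum_j\psi_j*A_j$ and $f_2=\sum_j\psi_j*B_j$ converge in $L^p$ by Littlewood--Paley theory, and their sum is $f$. As $|\psi_j*f|\lesssim\cM f$ and $2^{j\alpha}=t_j^{p-1}$,
\[
[f_1]_{W^{\alpha,1}}\lesssim\sum_j2^{j\alpha}\|A_j\|_1\lesssim\int\cM f\sum_{t_j\lesssim\cM f}t_j^{p-1}\,dx\lesssim\int(\cM f)^p\,dx\lesssim1.
\]
Let $w=\sum_j(I_s\psi_j)*B_j$. Since $2^{-js}=t_j^{p/r-1}$,
\[
\sum_j|(I_s\psi_j)*B_j|\lesssim\sum_jt_j^{p/r-1}\min\{t_j,\cM\cM f\}\lesssim(\cM\cM f)^{p/r}.
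\]
So the series converges in $L^r$ and $\|w\|_r\lesssim1$. Differentiating term by term gives $Dw=D^\alpha f_2$.
\end{proof}

\subsection{Self-improvement of the trace inequality}

\begin{lemma}[Trace inequality without cancellations]\label{l:self}
Let $\lambda$ be a non-negative Radon measure with $\int|f|\,d\lambda\le\|f\|_{BV^{\alpha,p}}$ for all continuous $f\in BV^{\alpha,p}(\R^n)$. If $w\in L^r(\R^n)$ and $Dw$ is a finite measure, then
\[
\int\sum_{k\in\Z}2^{ks}\osc_w(y,2^{-k})\,d\lambda(y)\lesssim\|w\|_r+\|Dw\| .
\]
\end{lemma}

\begin{proof}
We divide the proof into three steps.

\step{Step 1: reductions}
The integrand is lower semicontinuous, and the mollifications of $\lambda$ satisfy the same assumption as $\lambda$. So we may suppose that $\lambda\ll\mathscr L^n$. By mollifying $f$ and using Fatou's Lemma, the assumption then holds for all $f\in BV^{\alpha,p}(\R^n)$. The integrand is $\lesssim\cD^sw(y)$, so it suffices to prove $\int\cD^sw\,d\lambda\lesssim1$ when $w\ge0$ and $\|w\|_r+\|Dw\|\le1$.

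For $\tau\in[1,2]$ put
\[
E_j=\{w>2^j\tau\},\qquad G_j=2^j\cD^s\chi_{E_j},\qquad b_j=2^{jr}|E_j|+2^j\|D\chi_{E_j}\|,\qquad b=\sum_{j\in\Z}b_j.
\]
The layer-cake and coarea formulas give $\cD^sw=\int_1^2\sum_jG_j\,d\tau$ and $\int_1^2b\,d\tau\lesssim1$. Fix $\tau$ with $b<+\infty$. It remains to prove
\begin{equation}\label{eq:goal}
\int\sum_jG_j\,d\lambda\lesssim1+b,
\end{equation}
and we may restrict $j$ to a finite interval.

\step{Step 2: $\|\sum_jG_j\|_p^p\lesssim b$}
For $1\le t<\frac1s$, Minkowski's inequality gives
\[
\|\cD^s\chi_E\|_t\le\int\frac{\min\{2|E|,\,|h|\,\|D\chi_E\|\}^{1/t}}{|h|^{n+s}}\,dh\le C_t\,|E|^{\frac1t-s}\|D\chi_E\|^s.
\]
With $\gamma_j=2^{jr/p}$ and the identity $\alpha+rs=r/p$, we obtain $\|G_j\|_t^t\le C_t\,b_j\gamma_j^{t-p}$. If $p=1$, we conclude by taking $t=1$.

Otherwise fix $t\in(p,\frac1s)$, and let $\gamma>0$. Estimate the terms with $\gamma_j>\gamma$ in $L^1$ and the others in $L^t$. The inequalities of Chebyshev, Minkowski and H\"older yield
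\[
\Big|\Big\{\sum_jG_j>2\gamma\Big\}\Big|\lesssim\gamma^{-1}\sum_{\gamma_j>\gamma}b_j\gamma_j^{1-p}+\gamma^{-\frac{t+p}2}\sum_{\gamma_j\le\gamma}b_j\gamma_j^{\frac{t-p}2}.
\]
Integration against $\gamma^{p-1}d\gamma$ proves the claim.

\step{Step 3: proof of~\eqref{eq:goal}}
Let $\sigma_j=2\chi_{E_j}-1$. Then $\Lambda^s(2^j\chi_{E_j})$ is a fixed positive multiple of $\sigma_jG_j$, and its fractional variation is $2^jD\chi_{E_j}$. By Step~2 and the assumption, for every choice of signs $\eps_j=\pm1$,
\begin{equation}\label{eq:signs}
\int\Big|\sum_j\eps_j\sigma_jG_j\Big|\,d\lambda\lesssim b^{1/p}+b\lesssim1+b .
\end{equation}
The average of the integrand over all signs is at least $\max_jG_j$. Hence $\int\max_jG_j\,d\lambda\lesssim1+b$.

The sets $E_j$ decrease, and $G_j(y)=2^j\int_{\R^n\setminus E_j}|y-z|^{-n-s}dz$ for $y\in E_j$. So $G_j(y)$ at least doubles at each step as long as $y\in E_j$. Therefore
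\[
\sum_jG_j=-\sum_j\sigma_jG_j+2\sum_j\chi_{E_j}G_j\le\Big|\sum_j\sigma_jG_j\Big|+4\max_jG_j .
\]
Together with~\eqref{eq:signs}, this proves~\eqref{eq:goal}.
\end{proof}

\subsection{Proof of the characterization}

\begin{proof}[Proof of Theorem~\ref{t:trace}]
Let $\nu=D^\alpha g$. We prove the two implications separately.

\step{Proof of (i)$\Rightarrow$(ii)}
Assume $\|f\|_{BV^{\alpha,p}}\le1$ and split $f$ by Lemma~\ref{l:split}. Clearly $\cN(f_1,g)\le2\|g\|_\infty[f_1]_{W^{\alpha,1}}$. For $\mu=D^\alpha f_2=Dw$ we have $|\mu_k(x)|=|\nabla\varrho_k*w(x)|\lesssim2^k\osc_w(x,2^{1-k})$. By~\eqref{eq:keyB}, Fubini's Theorem and Lemma~\ref{l:self},
\[
\cN(f_2,g)\lesssim\int\sum_{k\in\Z}2^{ks}\osc_w(y,2^{4-k})\,d|\nu|(y)+\|g\|_\infty\lesssim\Tr_p(g)+\|g\|_\infty .
\]
This bounds $\cN(f,g)$. By the first part of Theorem~\ref{t:pair}, $\eta_k*f\to f^\star$ at $|\nu|$-a.e.\ point. Applying~\eqref{eq:trace} to $\eta_k*f$ and using Fatou's Lemma, we get $\int|f^\star|\,d|\nu|\le\Tr_p(g)$. The second part of Theorem~\ref{t:pair} now gives~(ii) and~\eqref{eq:main-est}.

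\step{Proof of (ii)$\Rightarrow$(i)}
For $\varphi\in C^\infty_c(\R^n;\R^n)$ with $|\varphi|\le1$, put $T_\varphi f=\int f^\star\varphi\cdot d\nu$. By~\eqref{eq:leibniz},
\[
T_\varphi f=-\int fg\,\dv^\alpha\varphi\,dx-\int g^\star\varphi\cdot dD^\alpha f-\int\varphi\cdot\nabla^\alpha_\NL(f,g)\,dx .
\]
Each term on the right is a continuous linear functional of $f\in BV^{\alpha,p}(\R^n)$. For the last one, symmetrize the double integral and use~\eqref{eq:holder}. Since $\sup_\varphi|T_\varphi f|=\int|f^\star|\,d|\nu|$ is finite for each $f$, the Banach--Steinhaus Theorem gives~(i).
\end{proof}

If $g\in S^{\alpha,\infty}(\R^n)$, then $\Tr_1(g)\le\|\nabla^\alpha g\|_\infty$. So Theorems~\ref{t:trace} and~\ref{t:pair} give Corollary~\ref{c:bessel} for $p=1$.

\section{Sharpness of the range}\label{s:sharp}

In this section $\frac1s\le p<+\infty$ and $\frac1p+\frac1q=1$. We first disprove the estimate~\eqref{eq:main-est} on the line, where $\Phi(x)=c\sgn(x)|x|^{-s}$ and $\Lambda^su=\Phi*u'$ for $u\in C^\infty_c(\R)$.

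\begin{proposition}[One-dimensional example]\label{p:1d}
For every $\delta>0$ there are $u,w\in C^\infty_c(\R)$ such that $f=\Lambda^su$ and $g=\Lambda^sw$ satisfy
\[
\|f\|_{BV^{\alpha,p}}\lesssim1,\qquad\|g\|_\infty+\Tr_p(g)\le\delta,\qquad\|D^\alpha(fg)\|\ge1 .
\]
\end{proposition}

The measure $D^\alpha f$ will be spread evenly on a Cantor set with $M$ generations, and $D^\alpha g$ will sit at the centres of the gaps. Each generation contributes a fixed amount to $\|D^\alpha(fg)\|$. In contrast, a test function in~\eqref{eq:trace} sees $D^\alpha g$ essentially only through the asymmetry of its own variation. The $L^p$ norm limits this asymmetry, by the next lemma.

\subsection{A martingale lemma}

\begin{lemma}[Total size of the increments]\label{l:mart}
Let $M\ge2$, and let $X_0,\dots,X_M$ be adapted real variables such that
\[
\E|X_m|\le1,\qquad\E|X_m|^p\lesssim M,\qquad\sum_{m<M}\E\big|\E[X_{m+1}|\mathcal F_m]-X_m\big|\le1.
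\]
Then $\sum_{m<M}\E|X_{m+1}-X_m|\lesssim\sqrt{M\log M}$.
\end{lemma}

\begin{proof}
Let $L=M^{2/(p-1)}$. Define $\Theta$ by $\Theta(0)=\Theta'(0)=0$ and $\Theta''(t)=(1+|t|)^{-1}\chi_{[-L,L]}(t)$, so that $|\Theta'|\le\log(1+L)$. The variables
\[
W_m=\Theta(X_{m+1})-\Theta(X_m)-\Theta'(X_m)(X_{m+1}-X_m)
\]
are non-negative, and $\sum_m\E W_m\le2\log(1+L)$ by telescoping. On the event $|X_m|,|X_{m+1}|\le L$ we have
\[
|X_{m+1}-X_m|^2\le2W_m(1+|X_m|+|X_{m+1}|).
\]
By the Cauchy--Schwarz inequality, these events contribute $\lesssim\sqrt{M\log M}$ to the sum. On their complements, $|X_{m+1}-X_m|\le2L^{1-p}(|X_m|^p+|X_{m+1}|^p)$. These contribute $\lesssim M^2L^{1-p}=1$.
\end{proof}

\subsection{The construction on the line}

\begin{proof}[Proof of Proposition~\ref{p:1d}]
Fix an integer $M\ge2$ and a small $\eps\in(0,\frac14)$, and let $N$ be a large even integer. The notation $o(1)$ refers to $N\to+\infty$ with $M$ and $\eps$ fixed, and is uniform in all other variables. Let $\beta\in C^\infty_c(-1,1)$ be an even probability density, and let $\beta_r=r^{-1}\beta(\cdot/r)$.

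\step{Step 1: the Cantor structure}
Put $\ell_0=1$. For $1\le m\le M$ define $\ell_m$ and $d_m$ by
\[
\int_{\ell_m}^1r^{-sp}\,dr=\frac{N^{m(p-1)}}M,\qquad d_m=\Big(\frac{\ell_m\ell_{m-1}}N\Big)^{1/2}.
\]
This is possible because $sp\ge1$. If $sp=1$, then $\ell_m=\exp(-N^{m(p-1)}/M)$. If $sp>1$, then $\ell_m^{1-sp}=1+(sp-1)N^{m(p-1)}/M$, and $\frac{s(p-1)}{sp-1}>1$. In both cases, for large $N$,
\begin{equation}\label{eq:scales}
N\Big(\frac{\ell_m}{\ell_{m-1}}\Big)^s=o(1),\qquad
\ell_m^{1-sp}\lesssim\frac{N^{m(p-1)}}M\lesssim\int_{4\ell_m}^{d_m}r^{-sp}\,dr .
\end{equation}
In particular $\ell_m=o(d_m)$ and $d_m=o(\ell_{m-1}/N)$.

Divide $[-2,-1]\cup[1,2]$ into $N$ equal intervals, and let $Z$ be the set of their midpoints. For a word $v=(z_1,\dots,z_m)\in Z^m$ of length $|v|=m\le M$, put
\[
x_v=\sum_{l=1}^m\ell_{l-1}z_l,\qquad J_v=(x_v-d_m,x_v+d_m),
\]
with $x_\emptyset=0$ and $J_\emptyset=\R$. Intervals of the same generation are disjoint, and $J_{vz}\subset[x_v-2\ell_m,x_v+2\ell_m]\subset J_v$ for $z\in Z$. We claim that, for $1\le m\le M$ and $x\in\R$,
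\begin{equation}\label{eq:far}
\sum_{v\in Z^m:\ x\notin J_v}\Big(\frac{\ell_m}{|x-x_v|}\Big)^s=o(1).
\end{equation}
Let $x_{v'}$ be a centre of generation $m$ nearest to $x$. It contributes at most $(\ell_m/d_m)^s$. The other centres satisfy $|x-x_v|\ge\frac12|x_v-x_{v'}|$. The words that first differ from $v'$ at position $l+1$ therefore contribute
\[
\lesssim N^{m-l-1}\sum_{j\le2N}\Big(\frac{N\ell_m}{j\ell_l}\Big)^s\lesssim N^{m-l}\Big(\frac{\ell_m}{\ell_l}\Big)^s=o(1).
\]

\step{Step 2: the function $f$}
Let
\[
\mu^+=N^{-M}\sum_{v\in Z^M}\beta_{\ell_M}(\cdot-x_v),\qquad\mu=\mu^+-\beta(\cdot-5),\qquad f=\Phi*\mu.
\]
Then $\mu=u'$ for some $u\in C^\infty_c(\R)$, and $\|D^\alpha f\|=2$. For $|x|\ge10$ we have $|f(x)|\lesssim|x|^{-1-s}$. The local Muckenhoupt--Wheeden inequality~\cite[Theorem~3.6.2]{AH} states that, for a positive measure and a fixed $R$,
\[
\bigg\|\int_{B_R(\cdot)}\frac{d\mu^+(y)}{|\cdot-y|^s}\bigg\|_p\le C_R\Big\|\sup_{r\le R}r^{-s}\mu^+(B_r(\cdot))\Big\|_p.
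\]
We use it with $R=20$, and bound the $p$-th power of the supremum by an integral in $dr/r$. With $\omega(r)=\sup_x\mu^+(B_r(x))\le1$, we get
\[
\|f\|_p^p\lesssim1+\int_0^1\omega(r)^{p-1}r^{-sp}\,dr .
\]
Now $\omega(r)\lesssim N^{-m}(N^{-1}+r/\ell_m)$ for $\ell_{m+1}\le r\le\ell_m$, and $\omega(r)\lesssim N^{-M}r/\ell_M$ for $r\le\ell_M$. By~\eqref{eq:scales},
\[
\|f\|_p^p\lesssim1+\sum_{m=1}^MN^{-m(p-1)}\Big(\ell_m^{1-sp}+\int_{\ell_m}^1r^{-sp}\,dr\Big)\lesssim1.
\]

\step{Step 3: the function $g$}
The function $G=\Phi*\beta_\eps$ is smooth and odd, and
\[
|G(y)|\le|\Phi|*\beta_\eps(y)\lesssim\min\{\eps^{-s},|y|^{-s}\}.
\]
Call a word $v=(z_1,\dots,z_m)$ \emph{active} if $m<M$ and $|G(z_1)+\dots+G(z_l)|\le K\sqrt M$ for all $l\le m$. By Kolmogorov's maximal inequality, for a suitable $K=K(\alpha)$ at least half of the words of each length $m<M$ are active. Put
\[
\nu=\sum_{v\text{ active}}\ell_{|v|}^s\,\beta_{\eps\ell_{|v|}}(\cdot-x_v),\qquad
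g=\Phi*\nu=\sum_{v\text{ active}}G\Big(\frac{\cdot-x_v}{\ell_{|v|}}\Big).
\]
Let $S_v$ be the sum of $G(z_{l+1})$ over those $l<|v|$ for which $(z_1,\dots,z_l)$ is active. Then $|S_v|\lesssim\sqrt M$. If $v$ is the longest word with $x\in J_v$, then~\eqref{eq:far} gives
\begin{equation}\label{eq:g}
g(x)=S_v+\chi_{\{v\text{ active}\}}\,G\Big(\frac{x-x_v}{\ell_{|v|}}\Big)+o(1).
\end{equation}
In particular, $\|g\|_\infty\lesssim\sqrt M+\eps^{-s}$.

\step{Step 4: $\|D^\alpha(fg)\|\gtrsim M$}
Let $F=\Phi*\frac12\chi_{\{1<|y|<2\}}$. This function is bounded, odd and smooth on $(-1,1)$, and $F'(0)\ne0$. Thus $F\Phi$ is bounded, and near $0$ it is the sum of $a|y|^\alpha$, with $a\ne0$, and a $C^1$ function. Note that
\[
\int_0^\infty\frac{|y+h|^\alpha-|y-h|^\alpha}{h^{1+\alpha}}\,dh=c'\sgn y\qquad\text{with }c'>0.
\]
So the odd function $\nabla^\alpha(F\Phi)$ has a non-zero jump at $0$. Hence there is $\varphi\in C^\infty_c(0,\frac12)$, depending only on $\alpha$, with $|\varphi|\le1$ and $c_0:=\int F\Phi\,\nabla^\alpha\varphi\,dy>0$. For small $\eps$ we have $\int FG\,\nabla^\alpha\varphi\,dy\ge c_0/2$.

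Let $v$ be active, with $|v|=m\ge1$, and put
\[
f_v(y)=N^m\ell_m^s\,f(x_v+\ell_my),\qquad g_v(y)=g(x_v+\ell_my)-S_v.
\]
By~\eqref{eq:g}, as $N\to+\infty$ the functions $g_v$ stay bounded and tend to $G$ locally in measure. Indeed, the rescaled intervals $J_{vz}$ have total length $2Nd_{m+1}/\ell_m=o(1)$.

Also $f_v\to F$ in $L^1((1+|y|)^{-1-\alpha}dy)$. To see this, note that $\Phi(\cdot-y_0)$ depends continuously on $y_0$ in this space, and has norm $\lesssim(1+|y_0|)^{-s}$. The rescaled part of $\mu^+$ in $J_v$ converges weakly to $\frac12\chi_{\{1<|y|<2\}}$. The rest of $\mu^+$ contributes $o(1)$ by~\eqref{eq:far}, and $\beta(\cdot-5)$ contributes $O(N^m\ell_m^s)=o(1)$.

Since $|\nabla^\alpha\varphi|\lesssim(1+|y|)^{-1-\alpha}$, for large $N$ we obtain $\int f_vg_v\nabla^\alpha\varphi\,dy\ge c_0/4$. The intervals $x_v+\ell_{|v|}(0,\frac12)$ are pairwise disjoint and $\mu$ vanishes on them. In particular $\int f_v\nabla^\alpha\varphi\,dy=0$, so the constants $S_v$ play no role. Testing with $\sum_v\varphi((\cdot-x_v)/\ell_{|v|})$, we get
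\[
\|D^\alpha(fg)\|\ge\sum_{v\text{ active},\,|v|\ge1}N^{-|v|}\int f_vg_v\nabla^\alpha\varphi\,dy\ge\frac{c_0(M-1)}8 .
\]

\step{Step 5: $\Tr_p(g)\lesssim\eps^{-s}+\eps M+\sqrt{M\log M}$}
Let $\|h\|_{BV^{\alpha,p}}\le1$ and $\sigma=D^\alpha h$, so that $h=\Phi*\sigma$ a.e. For $|v|=m\ge1$ and $r\in[4\ell_m,d_m]$, let $\psi_v=\zeta((\cdot-x_v)/r)$ and $a_v=\int\psi_v\,d\sigma$. Then
\[
|a_v|=\Big|\int h\,\nabla^\alpha\psi_v\,dx\Big|\lesssim r^s\cM h(x_v+r).
\]
Since the intervals $J_v$ are disjoint,
\[
\int_{4\ell_m}^{d_m}\sum_{v\in Z^m}|a_v|^p\,r^{-sp}\,dr\lesssim\|\cM h\|_p^p\lesssim1.
\]
By~\eqref{eq:scales}, for each $m$ we can fix $r$ so that $\sum_{v\in Z^m}|a_v|^p\lesssim MN^{-m(p-1)}$. Put $\psi_\emptyset=1$, $a_\emptyset=\sigma(\R)$ and $\Psi_v=\sum_{z\in Z}\psi_{vz}$. Each $\psi_v$ is supported in $J_v$ and equals $1$ on all the $J_{vz}$. So the functions $\psi_v-\Psi_v$, $|v|<M$, are non-negative with sum at most $1$. For a uniformly random word $(z_1,\dots,z_M)$, the variables $X_m=N^ma_{(z_1,\dots,z_m)}$ therefore satisfy the assumptions of Lemma~\ref{l:mart}.

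We have
\[
\int|h|\,d\nu\le\sum_{|v|<M}\int\bigg|\int\Phi\Big(y-\frac{x-x_v}{\ell_{|v|}}\Big)\,d\sigma(x)\bigg|\,\beta_\eps(y)\,dy .
\]
In the term of index $v$, split $\sigma=(1-\Psi_v)\sigma+\Psi_v\sigma$. For each $x$, at most two words satisfy both $x\in J_v$ and $\Psi_v(x)<1$. By~\eqref{eq:far}, the parts $(1-\Psi_v)\sigma$ contribute $\lesssim\eps^{-s}$ in total.

For $x\in J_{vz}$ and $|y|<\eps$, the kernel equals $-\Phi(z)+O(\eps)$ if $N$ is large. Since $\sum_{z\in Z}\Phi(z)=0$, the part $\Psi_v\sigma$ contributes
\[
\lesssim\sum_{z\in Z}\Big|a_{vz}-\frac{a_v}N\Big|+\eps|\sigma|(J_v).
\]
The sum of these terms over $v$ is at most $\sum_{m<M}\E|X_{m+1}-X_m|+\eps M$. Lemma~\ref{l:mart} gives the claimed bound.

\step{Step 6: conclusion}
Choose $\eps$ small, then $M$ large, then $N$ large, and divide $g$ by a small fixed multiple of $M$. We obtain $\|g\|_\infty+\Tr_p(g)\le\delta/2$ and $\|D^\alpha(fg)\|\ge2$. Finally, subtract from $D^\alpha g$ the multiple of $\beta_L$ with the same integral, so that the result is $w'$ for some $w\in C^\infty_c(\R)$. As $L\to+\infty$, both $\|\Phi*\beta_L\|_\infty$ and $\|\beta_L\|_q$ tend to $0$. By lower semicontinuity of the variation, a large $L$ gives the statement.
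\end{proof}

\subsection{Higher dimensions}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
The functions $g\in BV^{\alpha,\infty}_\loc(\R^n)$ with $\Tr_p(g)<+\infty$ form a Banach space for the norm $\|g\|_\infty+\Tr_p(g)$. The quantity $\|D^\alpha(fg)\|$ is a supremum of continuous bilinear forms in $(f,g)$. If the theorem were false, the Banach--Steinhaus Theorem would give a constant $C$ such that
\begin{equation}\label{eq:false}
\|D^\alpha(fg)\|\le C\big(\|g\|_\infty+\Tr_p(g)\big)\|f\|_{BV^{\alpha,p}}
\end{equation}
for all such $g$ and all $f\in BV^{\alpha,p}(\R^n)$. For $n=1$ this contradicts Proposition~\ref{p:1d}. Let $n\ge2$, and take $u,w$ from that proposition.

\step{Step 1: extension}
Write $x=(x_1,x')$. Fix a non-zero $\xi\in C^\infty_c(\R^{n-1})$ supported in the unit ball, with $0\le\xi\le1$. Put $\xi_R=\xi(\cdot/R)$ and
\[
f_R=\Lambda^s(u\otimes\xi_R),\qquad g_R=\Lambda^s(w\otimes\xi_R).
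\]
On functions of $x_1$ alone, $\Lambda^s$ and the first component $\nabla^\alpha_1$ of $\nabla^\alpha$ reduce to the one-dimensional operators. So, for $a\in C^\infty_c(\R)$ and $t\in[1,+\infty]$, Minkowski's inequality gives
\begin{align*}
\|\Lambda^s(a\otimes\xi_R)-\Lambda^sa\otimes\xi_R\|_t&\le C_aR^{\frac{n-1}t-s},\\
\|\nabla^\alpha_1(a\otimes\xi_R)-\nabla^\alpha a\otimes\xi_R\|_1&\le C_aR^{n-1-\alpha}.
\end{align*}
For large $R$ it follows that
\begin{equation}\label{eq:lift}
\begin{gathered}
\|g_R\|_\infty\le2\delta,\qquad\|f_R\|_p\lesssim R^{\frac{n-1}p},\\
\|D^\alpha f_R\|\lesssim R^{n-1},\qquad\|D^\alpha(f_Rg_R)\|\gtrsim R^{n-1}.
\end{gathered}
\end{equation}
The last bound is obtained by testing with $(a\otimes\xi_R)\,\mathrm e_1$, where $a$ is a test function almost realizing the one-dimensional variation.

\step{Step 2: the trace inequality}
We claim that, for large $R$ and all $h\in BV^{\alpha,p}(\R^n)$,
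\begin{equation}\label{eq:lifttrace}
\int|h|\,|\nabla(w\otimes\xi_R)|\,dx\lesssim\delta\big(\|D^\alpha h\|+R^{\frac{n-1}q}\|h\|_p\big).
\end{equation}
The derivatives in $x'$ have $L^q$ norm $O(R^{\frac{n-1}q-1})$, so we need only consider $w'\otimes\xi_R$. By convolving $h$ with a difference of two band-limited approximate identities, we may assume that its spectrum lies in an annulus. Then $h=\Lambda^sV$, where $V$ is smooth with all derivatives in $L^p$, and $\|\nabla V\|_1=\|D^\alpha h\|$.

For $e\in\mathbb S^{n-1}$, let $\Lambda^s_e$ be the one-dimensional operator $\Lambda^s$ acting in the direction $e$. Comparing symbols, $h$ is a fixed multiple of $\int_{\mathbb S^{n-1}}\Lambda^s_eV\,de$. By the Marcinkiewicz Multiplier Theorem, $\|\Lambda^s_eV\|_p\lesssim\|h\|_p$.

For $e_1\ne0$ and $y\in\R^{n-1}$, put $V_y(t)=V((0,y)+te/e_1)$. The change of variables $(t,y)\mapsto x=(0,y)+te/e_1$ preserves the measure and has $x_1=t$. In these variables $\Lambda^s_eV=|e_1|^s\Lambda^sV_y$ and $V_y'=\partial_eV/e_1$. If the support of $w$ lies in $[-R,R]$, the set $Y$ of those $y$ whose line meets the support of $w'\otimes\xi_R$ has measure $\lesssim R^{n-1}/|e_1|$. The one-dimensional trace inequality and H\"older's inequality give
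\begin{align*}
\int|\Lambda^s_eV|\,|w'\otimes\xi_R|\,dx&\le\delta|e_1|^s\int_Y\big(\|V_y'\|_1+\|\Lambda^sV_y\|_p\big)\,dy\\
&\lesssim\delta\Big(|e_1|^{-\alpha}\|D^\alpha h\|+|e_1|^{-\frac1q}R^{\frac{n-1}q}\|h\|_p\Big).
\end{align*}
Both powers of $|e_1|$ are integrable on the sphere, so~\eqref{eq:lifttrace} follows.

\step{Step 3: rescaling}
Since $q\le\frac1\alpha$ and $n\ge2$, we can choose $\lambda>0$ with $\lambda^{\frac nq-\alpha}=R^{\frac{n-1}q}$. Let $f=f_R(\lambda\cdot)$ and $g=g_R(\lambda\cdot)$. This dilation multiplies fractional variations by $\lambda^{\alpha-n}$ and $L^p$ norms by $\lambda^{-n/p}$. Hence~\eqref{eq:lift} and~\eqref{eq:lifttrace} give
\[
\|g\|_\infty+\Tr_p(g)\lesssim\delta,\qquad\|f\|_{BV^{\alpha,p}}\lesssim\lambda^{\alpha-n}R^{n-1}\lesssim\|D^\alpha(fg)\| .
\]
For small $\delta$ this contradicts~\eqref{eq:false}.
\end{proof}

\end{document}
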